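\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\code}{\mathcal{C}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\Leak}{\mathsf{L}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bc}{\bm{c}}

\begin{document}
\title{The Number of Linear Codes That Miss the Shannon Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of linear $[n,k]$ codes over a prime field of size $q$ whose mutual information across a symmetric memoryless channel lies below a prescribed threshold is determined to within a factor of $q^{o(n^2)}$. The result covers all rates and all thresholds, and the exponent depends on the channel only through its capacity. It gives the exact large deviation rate for the failure of a random linear code to attain the Shannon limit, and a sharp lower bound on the performance of any ensemble of linear codes in terms of its entropy. The least mutual information among the supercodes of a random linear code is determined as well.
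\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $F=\mathbb{F}_q$, where $q$ is a fixed prime. Logarithms and entropies are taken to base $q$. An $[n,k]$ code is a $k$-dimensional subspace of $F^n$. The number of such codes lies between $q^{k(n-k)}$ and $4q^{k(n-k)}$.

By a \emph{channel} we mean a pair of random variables $(Z,S)$, where the noise $Z$ takes values in $F$ and the state $S$ is arbitrary. On input $x\in F$, the receiver sees $(x+Z,S)$. This model includes the $q$-ary symmetric channel, the erasure channel, and every binary-input memoryless symmetric channel. We write
\[
h=\Ent(Z\mid S)\qquad\textrm{and}\qquad C=1-h ,
\]
so that $C$ is the capacity, and we assume that $0<C<1$.

Let $(\bZ,\bS)=(Z_j,S_j)_{j=1}^n$ consist of independent copies of $(Z,S)$. For an $[n,k]$ code $\code$ and a uniformly chosen codeword $\bc$, define
\[
\Inf(\code)=\Inf(\bc\,;\,\bc+\bZ,\bS).
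\]
Thus $k-\Inf(\code)$ is the equivocation of the receiver. Every $[n,k]$ code satisfies
\begin{equation}
\label{eq:range}
Ck\le \Inf(\code)\le\min\{k,Cn\}
\end{equation}
(see Lemma~\ref{lem:basic}), and we call the right-hand side the \emph{Shannon limit}.

It has been known since the work of Elias~\cite{Elias} that almost all linear codes come within $o(n)$ of this limit; see also \cite{BF}, \cite[Ch.~6]{Gallager}. The subject of this work is the number of exceptions. Markov's inequality, applied to the random coding bound, shows that the codes which miss the limit by a positive multiple of $n$ form a fraction $q^{-\Omega(n)}$ of all codes. Coffey and Goodman~\cite{CG} used estimates of this order to formalize the saying that a code with no short description is good. Since there are $q^{\Theta(n^2)}$ codes of a given rate, such estimates apply only to codes that are almost incompressible.

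For unstructured random codebooks, large deviations were studied in~\cite{Cuff} and~\cite{TMWG}, by methods that rely on the independence of exponentially many codewords. For linear codes, Horlemann and Ravi~\cite{HR} recently bounded, on the scale $q^{\Theta(n^2)}$, the number of codes with no heavy codewords. We are not aware of an earlier determination of the corresponding exponent for mutual information, even for the binary symmetric channel.

Let $N(n,k,T)$ be the number of $[n,k]$ codes $\code$ with $\Inf(\code)\le T$, and let
\[
\Lambda=\Lambda(n,k)=\max\left\{\frac{k}{C},\ \frac{n-k}{1-C}\right\}.
\]
Our main result is the following.

\begin{theorem}
\label{thm:count}
For every fixed channel, as $n\to\infty$,
\[
\log N(n,k,T)=\Lambda\cdot(T-Ck)+o(n^2),
\]
uniformly over $0\le k\le n$ and $Ck\le T\le\min\{k,Cn\}$.
\end{theorem}

We have $n\le\Lambda=O(n)$ and
\begin{equation}
\label{eq:endpoint}
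\Lambda\cdot\bigl(\min\{k,Cn\}-Ck\bigr)=k(n-k).
\end{equation}
Hence the exponent grows linearly across the range~(\ref{eq:range}), from $0$ to the exponent of the number of all codes. Equivalently, for a uniformly random code of rate $R$ and for $RC\le\tau\le\min\{R,C\}$, the probability that $\Inf(\code)\le\tau n$ is $q^{-(E+o(1))n^2}$, where
\[
E=\begin{cases}
(1-R)(R-\tau)/(1-C)&\textrm{if $R\le C$},\\
R\,(C-\tau)/C&\textrm{if $R\ge C$}.
\end{cases}
\]

\begin{example}
Consider the binary symmetric channel of capacity $1/2$. Among the binary linear codes of rate $0.4$, those with equivocation at least $0.01n$ form a fraction $2^{-(0.012+o(1))n^2}$.\qed
\end{example}

\begin{remark}
On the erasure channel, $\Inf(\code)$ is the average rank of a random set of coordinates, so the question is one of linear algebra. Good performance of an individual code can be transferred from the erasure channel to the binary symmetric channel, with a loss in the parameters~\cite{HSS}. Theorem~\ref{thm:count} shows that the exponent of the \emph{number} of bad codes is the same for all channels of equal capacity.\qed
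\end{remark}

Theorem~\ref{thm:count} yields a sharp form of the principle in~\cite{CG}, valid at every level of compressibility.

\begin{corollary}
\label{cor:ensemble}
Let $\code$ be a random $[n,k]$ code with an arbitrary distribution of entropy $\gamma\, k(n-k)$. Then
\[
\mathbb{E}\,\Inf(\code)\ge(1-\gamma)\,Ck+\gamma\min\{k,Cn\}-o(n).
\]
For every fixed rate in $(0,1)$ and every $\gamma\in[0,1]$, this bound is asymptotically attained.
\end{corollary}

Our second theorem concerns all the codes that contain a typical code.

\begin{theorem}
\label{thm:super}
Fix a channel and $\varepsilon>0$. All but a fraction $q^{-\Omega(n^2)}$ of the $[n,k]$ codes $\code$ have the following property. For every $m\ge k$, every $[n,m]$ code $V\supseteq\code$ satisfies
\[
\Inf(V)\ge\min\{Cn,\ k+C(m-k)\}-\varepsilon n .
\]
Conversely, for $k\le m\le n$, every $[n,k]$ code is contained in an $[n,m]$ code $V$ with $\Inf(V)\le\min\{Cn,\,k+C(m-k)\}$.
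\end{theorem}

\begin{remark}
In coset coding for the wiretap channel~\cite{Wyner}, a uniform secret is the syndrome, with respect to $\code$, of a uniformly distributed transmitted word. If $V\supseteq\code$ has codimension $r$, then $Cn-\Inf(V)$ is the information that the eavesdropper obtains about the $r$ linear functions of the secret specified by $V^\perp$. By Theorem~\ref{thm:super}, for a typical $\code$ the worst choice of these functions leaks $\max\{0,\,Cr-hk\}+o(n)$. This is an analog, for noisy observations, of the weight hierarchy of Wei~\cite{Wei}.\qed
\end{remark}

The upper bound in Theorem~\ref{thm:count} is proved by placing each bad code in an ambient code that accounts for almost all of its loss, and then counting the ambient codes. We expose a parity-check matrix of the ambient code one column at a time. Each column either adds almost $h$ to the entropy of the syndrome or belongs to a set of subexponential size that is determined by the earlier columns. This dichotomy rests on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao~\cite{GGMT1}, \cite{GGMT2}. The alternative between growth under convolution and subgroup structure is familiar from Bourgain and Gamburd~\cite{BG}, and Tao and Vu~\cite{TV2} used inverse sumset theorems to count exceptional hyperplanes.

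Section~\ref{sec:tools} collects the tools. The ambient codes are counted in Section~\ref{sec:critical}, and the results above are proved in Section~\ref{sec:proofs}. Section~\ref{sec:nonprime} shows that the primality of $q$ cannot be dropped.

\section{Entropy and sumset tools}
\label{sec:tools}

\subsection{Syndrome entropy}

Let $D\subseteq F^n$ be a subspace of dimension $r$, and let $M$ be an $r\times n$ matrix whose rows span $D$. Define
\[
\Ent(D)=\Ent(M\bZ\mid\bS)\qquad\textrm{and}\qquad\Leak(D)=r-\Ent(D).
\]
Both quantities lie in $[0,r]$ and do not depend on the choice of $M$.

\begin{lemma}
\label{lem:basic}
For every subspace $D$ and every $[n,k]$ code $\code$,
\[
\Ent(D)\ge h\dim D\qquad\textrm{and}\qquad\Inf(\code)=Cn-\Leak(\code^\perp).
\]
\end{lemma}

\begin{proof}
Pick $\dim D$ independent columns of $M$. Given the noise outside these positions, $M\bZ$ determines the noise on them. This proves the inequality.

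Given $\bS$ and its coset of $\code$, the word $\bc+\bZ$ is uniform in that coset. Therefore
\[
\Inf(\code)=\Ent(\bc+\bZ\mid\bS)-hn=k+\Ent(\code^\perp)-hn=Cn-\Leak(\code^\perp).
\qedhere
\]
\end{proof}

In particular, $0\le\Leak(\code^\perp)\le C(n-k)$. Together with $\Inf(\code)\le k$, this gives~(\ref{eq:range}).

\subsection{Concentration}

Call a channel \emph{regular} if $S$ takes finitely many values and $\pi(z,s)=\Prob\{Z=z,S=s\}$ is positive for all $z$ and $s$. The next lemma is proved in the Appendix.

\begin{lemma}
\label{lem:regular}
For every channel there are regular channels, with capacities $C'\le C$ arbitrarily close to $C$, whose mutual information $\Inf'$ satisfies $\Inf'(\code)\le\Inf(\code)$ for all codes $\code$.
\end{lemma}

For a regular channel, let $\lambda=\log(1/\min\pi)$. For a random variable $U$ with finite range, write $\imath(u)=-\log\Prob\{U=u\}$.

\begin{lemma}
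\label{lem:concentration}
Assume that the channel is regular, and let $U=(\bS,f(\bZ))$, where $f$ is a linear map on $F^n$.
\begin{enumerate}
\item[(i)] For $x>0$, each of the events $\imath(U)\ge\Ent(U)+x$ and $\imath(U)\le\Ent(U)-x$ has probability at most $\exp(-2x^2/(\lambda^2n))$.
\item[(ii)] If $\xi n\ge1$ and $\Prob\{U\in\mathcal{A}\}\ge q^{-\xi n}$, then
\[
\Ent(U)\le\log|\mathcal{A}|+\bigl(2\xi+\lambda\sqrt{\xi\ln q}\,\bigr)n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For all $\bm{z}$ and $\bm{s}$,
\[
\Prob\{U=(\bm{s},f(\bm{z}))\}=\sum_{\bm{v}\in\ker f}\ \prod_{j=1}^n\pi(z_j+v_j,s_j).
\]
Changing one pair $(z_j,s_j)$ multiplies each term by a factor in $[q^{-\lambda},q^{\lambda}]$. Hence $\imath(U)$, whose mean is $\Ent(U)$, is a function of $n$ independent variables with differences bounded by $\lambda$. Part~(i) is then McDiarmid's inequality~\cite{McDiarmid}.

For part~(ii), let $y=\log|\mathcal{A}|+2\xi n$. The elements $u\in\mathcal{A}$ with $\imath(u)>y$ have total probability at most $q^{-2\xi n}$. Therefore
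\[
\Prob\{\imath(U)\le y\}\ge q^{-\xi n}-q^{-2\xi n}\ge q^{-2\xi n}.
\]
By part~(i), this forces $\Ent(U)-y\le\lambda n\sqrt{\xi\ln q}$.
\end{proof}

\subsection{Popular differences}

We need two results from additive combinatorics. For finite sets $A$ and $B$ in an Abelian group, let $\mathcal{E}(A,B)$ be the number of solutions of $a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$. The first result is the asymmetric Balog--Szemer\'edi--Gowers theorem.

\begin{theorem}[{\cite[Theorem~2.35]{TV}}]
\label{thm:BSG}
For every $\beta>0$ there is a constant $c_\beta\ge1$ for which the following holds. Let $A$ and $B$ be nonempty finite sets such that $\mathcal{E}(A,B)\ge2\alpha|A||B|^2$ and $|A|\le L|B|$, where $0<\alpha\le1$ and $L\ge10$. Put $K=c_\beta\,\alpha^{-c_\beta}L^\beta$. Then there are finite sets $\Gamma$ and $X$ and a group element $x$ such that
\[
|\Gamma+\Gamma|\le K|\Gamma|,\quad
|X||\Gamma|\le K|A|,\quad
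|A\cap(X+\Gamma)|\ge\frac{|A|}{K},\quad
|B\cap(x+\Gamma)|\ge\frac{|B|}{K}.
\]
\end{theorem}

The second is the polynomial Freiman--Ruzsa theorem, proved in~\cite{GGMT1} for $q=2$ and in~\cite{GGMT2} in general.

\begin{theorem}
\label{thm:PFR}
There is a constant $d$, depending only on the prime $q$, for which the following holds. Every nonempty $\Gamma\subseteq F^\ell$ with $|\Gamma+\Gamma|\le K|\Gamma|$ is covered by at most $(2K)^d$ cosets of a subspace of size at most $|\Gamma|$.
\end{theorem}

We use the two theorems through the following consequence.

\begin{lemma}
\label{lem:popular}
For every $\xi>0$ and $b\ge1$ there is $\zeta>0$ for which the following holds when $n$ is large. Let $A,B\subseteq F^\ell$ be nonempty, where $\ell\le bn$, and suppose that
\[
|A\cap(A+g)|\ge q^{-\zeta n}|A|\qquad\textrm{for all $g\in B$}.
\]
Then there are a subspace $W$ of the span of $B$ and a union $A^*$ of cosets of $W$ such that
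\[
|W|\ge q^{-\xi n}|B|,\qquad |A^*|\le q^{\xi n}|A|,\qquad |A\cap A^*|\ge q^{-\xi n}|A|.
\]
\end{lemma}

\begin{proof}
Let $\nu(u)$ be the number of pairs $(a,g)\in A\times B$ with $a+g=u$. The hypothesis gives $\sum_{u\in A}\nu(u)\ge q^{-\zeta n}|A||B|$. By the Cauchy--Schwarz inequality,
\[
\mathcal{E}(A,B)=\sum_u\nu(u)^2\ge q^{-2\zeta n}|A||B|^2 .
\]
Apply Theorem~\ref{thm:BSG} with $\alpha=q^{-2\zeta n}/2$ and $L=q^{bn}$. Choosing first $\beta$ and then $\zeta$ small enough, we get $(2K)^{d+1}\le q^{\xi n}$ for large $n$.

By Theorem~\ref{thm:PFR}, $\Gamma$ lies in a union $\Gamma^*$ of at most $(2K)^d$ cosets of a subspace $W_0$ with $|W_0|\le|\Gamma|$. Let $A^*=X+\Gamma^*$, and let $W$ be the intersection of $W_0$ with the span of $B$. Then $A^*$ is a union of cosets of $W$, and
\[
|A^*|\le(2K)^d|X||\Gamma|\le(2K)^{d+1}|A|,\qquad |A\cap A^*|\ge|A|/K.
\]
Finally, some coset of $W_0$ contains at least $|B|/(2K)^{d+1}$ elements of $B$. Subtracting one of these elements from each of them produces that many elements of $W$.
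\end{proof}

\section{Counting critical subspaces}
\label{sec:critical}

Given $\delta>0$, we say that a subspace $D\subseteq F^n$ is \emph{$\delta$-critical} if
\begin{equation}
\label{eq:critical}
\Leak(D)-\Leak(D')\ge\delta\,(\dim D-\dim D')
\end{equation}
for every subspace $D'\subseteq D$. The ambient codes mentioned in the Introduction are the duals of critical subspaces.

\begin{lemma}
\label{lem:exists}
Every subspace $D_0\subseteq F^n$ contains a $\delta$-critical subspace $D$ with $\Leak(D)\ge\Leak(D_0)-\delta n$.
\end{lemma}

\begin{proof}
Take $D\subseteq D_0$ that maximizes $\Leak(D)-\delta\dim D$.
\end{proof}

The next proposition is the main step in the proofs of both theorems. Its bound matches, to leading order, the number of $r$-dimensional subspaces that are supported on $x/h$ given coordinates.

\begin{proposition}
\label{prop:critical}
Fix a regular channel and $\delta,\varepsilon>0$. For large $n$, and for all $0\le r\le n$ and $x\ge0$, the number of $\delta$-critical subspaces $D\subseteq F^n$ with $\dim D=r$ and $\Ent(D)\le x$ is at most
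\[
q^{\,r(x/h-r)+\varepsilon n^2}.
\]
\end{proposition}

For a matrix $M$ with columns $g_1,\ldots,g_n\in F^r$, define the partial syndromes $Y_j=\sum_{i\le j}Z_ig_i$, with $Y_0=0$. For $\eta\in(0,h)$, let
\[
B_j=\bigl\{g\in F^r\,:\ \Ent(Y_{j-1}+Z_jg\mid\bS)-\Ent(Y_{j-1}\mid\bS)<h-\eta\bigr\}.
\]
This set depends on $M$ only through $g_1,\ldots,g_{j-1}$. Since $Y_{j-1}$ and $Z_j$ are independent given $\bS$,
\begin{equation}
\label{eq:increment}
\Ent(Y_{j-1}+Z_jg\mid\bS)-\Ent(Y_{j-1}\mid\bS)
=h-\Ent(Z_j\mid Y_{j-1}+Z_jg,\,\bS)\ge0 .
\end{equation}

\begin{lemma}
\label{lem:few}
Fix a regular channel, $\delta,\varepsilon>0$, and $\eta\in(0,h)$. For large $n$, if the rows of $M$ form a basis of a $\delta$-critical subspace $D\subseteq F^n$, then $|B_j|\le q^{\varepsilon n/4}$ for every $j$.
\end{lemma}

\begin{proof}
Choose $\xi\in(0,\varepsilon/10)$ so small that
\begin{equation}
\label{eq:xi}
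\xi':=6\xi+\lambda\sqrt{2\xi\ln q}<\frac{\delta\varepsilon}{8}.
\end{equation}
Suppose that $|B_j|>q^{\varepsilon n/4}$ for some $j$. Write $Y=Y_{j-1}$ and $U=(\bS,Y)$. Label the states by elements of $F^{b-1}$ for a fixed integer $b$. Then $U$ takes values in $F^{(b-1)n}\times F^r$, a space of dimension at most $bn$. We identify $F^r$ with the second factor. Let $\zeta$ be as in Lemma~\ref{lem:popular} for these $\xi$ and $b$.

\emph{Step 1: the typical set.} Let
\[
A=\bigl\{u\,:\ |\imath(u)-\Ent(U)|\le n^{2/3}\bigr\}.
\]
Then $\log|A|\le\Ent(U)+n^{2/3}$. By Lemma~\ref{lem:concentration}(i), $\Prob\{U\in A\}=1-o(1)$, uniformly in $M$ and $j$. The probabilities of any two elements of $A$ are within a factor of $q^{2n^{2/3}}$ of each other. Hence, for large $n$ and every $A'\subseteq A$,
\begin{equation}
\label{eq:flat}
q^{-3n^{2/3}}\,\frac{|A'|}{|A|}\le\Prob\{U\in A'\}\le q^{3n^{2/3}}\,\frac{|A'|}{|A|}.
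\end{equation}

\emph{Step 2: the typical set has many popular differences.} Let $g\in B_j$. By~(\ref{eq:increment}), $\Ent(Z_j\mid U+Z_jg)>\eta$. By Fano's inequality, every estimator of $Z_j$ from $U+Z_jg$ errs with probability at least some $\eta'=\eta'(\eta,q)>0$.

Consider the estimator that, on observing $v$, returns an element $z\in F$ with $v-zg\in A$, if there is one. It is correct unless $U\notin A$ or $U-ag\in A$ for some $a\ne0$. For large $n$, it follows that some $a\ne0$ satisfies
\[
\Prob\{U\in A\cap(A+ag)\}\ge\frac{\eta'}{2q}.
\]
By~(\ref{eq:flat}), the vector $ag$ then belongs to
\[
B=\bigl\{g'\in F^r\,:\ |A\cap(A+g')|\ge q^{-\zeta n}|A|\bigr\}.
\]
Thus $|B|\ge|B_j|/q$.

\emph{Step 3: the partial syndrome almost fills the cosets of a large subspace.} Apply Lemma~\ref{lem:popular} to $A$ and $B$. We obtain a subspace $W\subseteq F^r$ of dimension
\begin{equation}
\label{eq:w}
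w\ge\frac{\varepsilon n}{4}-1-\xi n\ge\frac{\varepsilon n}{8},
\end{equation}
and a union $A^*$ of cosets of $W$. For large $n$, we have $\log|A^*|\le\Ent(U)+2\xi n$, and~(\ref{eq:flat}) gives $\Prob\{U\in A^*\}\ge q^{-2\xi n}$.

So, with probability at least $q^{-2\xi n}$, the variable $(\bS,\,Y\bmod W)$ lies in a fixed set of size $|A^*|/q^w$. Lemma~\ref{lem:concentration}(ii), with $2\xi$ in place of $\xi$, yields
\[
\Ent(\bS,\,Y\bmod W)\le\Ent(U)-w+\xi'n .
\]
In other words,
\begin{equation}
\label{eq:filled}
\Ent(Y\mid Y\bmod W,\,\bS)\ge w-\xi'n .
\end{equation}

\emph{Step 4: contradiction.} Write $Y_n=Y+Y'$, where $Y'$ is independent of $Y$ given $\bS$. Conditioning on $Y'$ gives
\[
\Ent(Y_n\mid Y_n\bmod W,\,\bS)\ge\Ent(Y_n\mid Y_n\bmod W,\,\bS,\,Y')=\Ent(Y\mid Y\bmod W,\,\bS).
\]
Let $D'=\{vM: v\in W^\perp\}$, where $W^\perp$ is taken in $F^r$. This is a subspace of $D$ of codimension $w$, and $\Ent(D')=\Ent(Y_n\bmod W\mid\bS)$. Therefore, by~(\ref{eq:filled}), (\ref{eq:xi}), and~(\ref{eq:w}),
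\[
\Leak(D)-\Leak(D')=w-\Ent(Y_n\mid Y_n\bmod W,\,\bS)\le\xi'n<\delta w .
\]
This contradicts~(\ref{eq:critical}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
As $\Ent(D)\le n$, we may assume that $x\le n$. Fix $\eta\in(0,h)$ such that $1/(h-\eta)\le1/h+\varepsilon/4$. We count the matrices $M$ whose rows form a basis of one of the subspaces in question.

The increments $\Ent(Y_j\mid\bS)-\Ent(Y_{j-1}\mid\bS)$ are nonnegative, and they sum to $\Ent(D)\le x$. Hence the set $J=\{j: g_j\notin B_j\}$ has size at most $x/(h-\eta)$.

Choose $J$, in at most $2^n$ ways, and then choose the columns in order. For $j\in J$ there are at most $q^r$ options. For $j\notin J$ the column lies in $B_j$, which is determined by the earlier columns. If those columns can be completed to a matrix that we count, then $|B_j|\le q^{\varepsilon n/4}$ by Lemma~\ref{lem:few}. The number of matrices is thus at most
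\[
2^n\,q^{\,rx/(h-\eta)+\varepsilon n^2/4}\le2^n\,q^{\,rx/h+\varepsilon n^2/2}.
\]
Each subspace has at least $q^{r^2}/4$ ordered bases, and the proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:count} and~\ref{thm:super}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
\emph{Lower bound.} We exhibit two families of codes with $\Inf(\code)\le T$.

Let $s=\lfloor T/C\rfloor$, so that $k\le s\le n$. A code that is supported on the first $s$ coordinates satisfies $\Inf(\code)\le Cs\le T$. Hence
\[
\log N(n,k,T)\ge k(s-k)\ge\frac{k}{C}\,(T-Ck)-n .
\]
Next, let $u=\lceil(k-T)/h\rceil$, so that $0\le u\le k$. For every $[n-u,k-u]$ code $\code'$, the code $\code=F^u\times\code'$ satisfies $\Inf(\code)\le Cu+(k-u)\le T$. Hence
\[
\log N(n,k,T)\ge(n-k)(k-u)\ge\frac{n-k}{h}\,(T-Ck)-n .
\]

\emph{Upper bound.} This part of the proof holds for every $T\ge Ck$. Assume first that the channel is regular. Fix $\delta>0$ and put $T'=T+\delta n$.

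Let $\code$ be an $[n,k]$ code with $\Inf(\code)\le T$. By Lemmas~\ref{lem:basic} and~\ref{lem:exists}, $\code^\perp$ contains a $\delta$-critical subspace $D$ with $\Leak(D)\ge Cn-T'$. Its dimension $r$ satisfies
\[
hr\le\Ent(D)\le r-Cn+T',
\]
and therefore
\begin{equation}
\label{eq:interval}
n-\frac{T'}{C}\le r\le n-k .
\end{equation}
Given $r$, Proposition~\ref{prop:critical} (with $\varepsilon=\delta$) bounds the number of choices of $D$ by
\[
q^{\,r(T'-C(n-r))/h+\delta n^2}.
\]
Given $D$, the code $\code$ is one of at most $4q^{k(n-r-k)}$ subspaces of $D^\perp$. Consequently,
\[
\log N(n,k,T)\le\max_r\varphi(r)+\delta n^2+O(\log n),
\]
where $r$ ranges over the interval~(\ref{eq:interval}) and
\[
\varphi(r)=\frac{r\,\bigl(T'-C(n-r)\bigr)}{h}+k(n-r-k).
\]
The function $\varphi$ is convex, so its maximum is attained at an endpoint of the interval. The two endpoint values are
\[
\varphi\Bigl(n-\frac{T'}{C}\Bigr)=\frac{k}{C}\,(T'-Ck)
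\qquad\textrm{and}\qquad
\varphi(n-k)=\frac{n-k}{h}\,(T'-Ck).
\]
Since $\Lambda=O(n)$, for large $n$ we get $\log N(n,k,T)\le\Lambda\cdot(T-Ck)+O(\delta n^2)$. As $\delta$ is arbitrary, this proves the bound for regular channels.

For a general channel, take a regular channel of capacity $C'$ as in Lemma~\ref{lem:regular}. Every code with $\Inf(\code)\le T$ also has $\Inf'(\code)\le T$, and $T\ge C'k$. So the bound just proved applies with $C'$ in place of $C$. This substitution changes the main term by $O((C-C')n^2)$, and $C-C'$ can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ensemble}]
The variable $\lceil\Inf(\code)\rceil$ takes at most $n+1$ values. Conditioning on it and using the upper bound of Theorem~\ref{thm:count}, we get
\[
\gamma\,k(n-k)=\Ent\bigl(\textrm{the random code }\code\bigr)
\le\Lambda\cdot\bigl(\mathbb{E}\,\Inf(\code)-Ck\bigr)+o(n^2).
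\]
Now divide by $\Lambda\ge n$ and use~(\ref{eq:endpoint}). For tightness, put $T=(1-\gamma)Ck+\gamma\min\{k,Cn\}$. The uniform distribution on the codes with $\Inf(\code)\le T$ has entropy $\gamma\,k(n-k)+o(n^2)$, by Theorem~\ref{thm:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
For the converse part, extend $\code$ by $m-k$ unit vectors to an $[n,m]$ code $V$. Up to a permutation of the coordinates, $V=F^{m-k}\times V'$ with $\dim V'=k$. Hence $\Inf(V)\le C(m-k)+k$, and $\Inf(V)\le Cn$ by~(\ref{eq:range}).

We turn to the direct part. Replacing $C$ by $C'\le C$ lowers $\min\{Cn,\,k+C(m-k)\}$ by at most $(C-C')n$. So, by Lemma~\ref{lem:regular}, we may assume that the channel is regular.

Suppose that an $[n,m]$ code $V\supseteq\code$ violates the asserted inequality. By Lemma~\ref{lem:basic},
\[
\Leak(V^\perp)>\max\{0,\ C(n-m)-hk\}+\varepsilon n .
\]
By Lemma~\ref{lem:exists}, there is an $(\varepsilon/2)$-critical subspace $D\subseteq V^\perp\subseteq\code^\perp$, of some dimension $r\le n-m$, with
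\[
\Leak(D)>\max\{0,\ Cr-hk\}+\frac{\varepsilon n}{2}.
\]
In particular,
\[
r>\frac{\varepsilon n}{2}\qquad\textrm{and}\qquad\Ent(D)<h(r+k)-\frac{\varepsilon n}{2}.
\]
Apply Proposition~\ref{prop:critical} with $\varepsilon^2/8$ in place of $\varepsilon$. For each $r$, the number of such subspaces of $F^n$ is at most
\[
q^{\,rk-r\varepsilon n/(2h)+\varepsilon^2n^2/8}\le q^{\,rk-\varepsilon^2n^2/8}.
\]
A fixed $r$-dimensional subspace is orthogonal to a uniformly random $[n,k]$ code with probability
\[
\prod_{i=0}^{k-1}\frac{q^{n-r}-q^i}{q^n-q^i}\le q^{-rk}.
\]
By the union bound, the fraction of exceptional codes $\code$ is at most $n\,q^{-\varepsilon^2n^2/8}$.
\end{proof}

\section{Fields of non-prime size}
\label{sec:nonprime}

The primality of $q$ was used in Theorem~\ref{thm:PFR}, where an additive subgroup has to be a subspace. Without this assumption, Theorem~\ref{thm:count} is false.

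\begin{example}
Let $F=\mathbb{F}_4=\mathbb{F}_2+\omega\mathbb{F}_2$, let $S$ be constant, and let $Z$ be uniform on $\mathbb{F}_2$. Then $C=1/2$. Take a binary $[n,k]$ code $\code_0$ and let $\code=\code_0+\omega\code_0$, which is an $[n,k]$ code over $F$. When $\bc_1+\omega\bc_2$ is sent, the receiver learns $\bc_2$ and nothing about $\bc_1$. Hence $\Inf(\code)=k/2=Ck$. There are at least $4^{k(n-k)/2}$ such codes, whereas the formula of Theorem~\ref{thm:count} would give $4^{o(n^2)}$.\qed
\end{example}

We also point out that our results concern mutual information, which is an average over the noise. They do not determine the number of codes that are bad for a worst-case parameter, such as the covering radius or the largest weight~\cite{HR}.

\appendix[Proof of Lemma~\ref{lem:regular}]

Fix $\theta\in(0,1)$. Let $Z''$ be independent of $(Z,S)$, equal to $0$ with probability $1-\theta$ and uniform on $F$ otherwise. Put $Z'=Z+Z''$. Given $S$, the distribution of $Z'$ is a point of the probability simplex on $F$, all of whose entries are at least $\theta/q$.

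Partition the simplex into finitely many Borel cells of diameter at most $\theta$. Let $S'$ be the cell that contains this point, and discard the cells of probability zero. Then the channel $(Z',S')$ is regular.

The output $(x+Z',S')$ is obtained from $(x+Z,S)$ by randomized processing that does not depend on $x$. By the data processing inequality, $\Inf'(\code)\le\Inf(\code)$ for every code, and $C'\le C$.

Finally, the distributions of $Z'$ given $S'$ and of $Z$ given $S$ are almost surely within distance $O(\theta)$ of each other. Since entropy is uniformly continuous on the simplex, $C'\to C$ as $\theta\to0$.\qed

\end{document}
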